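\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\glb}{\mathrm{glb}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\MT}{\mathcal{M}}
\newcommand{\RT}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

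\begin{document}

\title{Characterizing the prime spectra\\ of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which partially ordered sets are prime spectra of Leavitt path algebras, with no restriction on the graph or the field. They are the specialization orders of the sober spaces that satisfy a certain countability condition. These spaces are exactly the graded prime spectra of Leavitt path algebras, and each is realized by an acyclic graph. The condition simplifies for row-finite graphs and for graphs without breaking vertices. This completes the realization theorem of Abrams, Aranda Pino, Mesyan, and Smith. We also show that breaking vertices cannot always be avoided, answering one of their questions, and that no list of monadic second-order properties of the order can replace the topological condition.
\end{abstract}

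Hochster~\cite{Hochster} proved that a partially ordered set is the prime spectrum of a commutative unital ring precisely when its order is induced by a spectral topology. Noncommutative rings produce further posets, and many of these come from Leavitt path algebras. Abrams, Aranda Pino, Mesyan, and Smith~\cite[Theorems 18 and 27]{AAMS} realized in this way every poset satisfying three conditions called GLB, DC, and DD, and they observed that DC is not necessary. Abrams, Greenfeld, Mesyan, and Rangaswamy~\cite{AGMR} then found exactly which chains occur. Other examples come from Bergman's theorem~\cite{Bergman,GW} that every distributive algebraic lattice with countably many compact elements is the ideal lattice of an ultramatricial algebra, since such algebras are Morita equivalent to Leavitt path algebras (cf.~\cite{AR}). In this article we give a necessary and sufficient condition that covers all graphs and all fields. Like Hochster's, it asks for a topology. A poset is the prime spectrum of a Leavitt path algebra if and only if its order is induced by a sober topology that is ``countable modulo stars,'' a property we abbreviate CS.

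After recalling the necessary background, we describe the space $X_E$ of graded prime ideals of a Leavitt path algebra $L_K(E)$, and show that non-graded primes contribute no new posets (Proposition~\ref{nongraded}). We then introduce CS and verify it for $X_E$ (Proposition~\ref{necessity}). The main work is the converse, in which we build an acyclic graph from an arbitrary sober space satisfying CS. The transfinite part of that construction uses a method of Davies~\cite{Davies}; see~\cite{SS} for an exposition. We obtain characterizations of the graded spectra and the lattices of graded ideals (Theorem~\ref{spaces}), and of the prime spectra as posets (Theorem~\ref{posets}). For row-finite graphs, and for graphs without breaking vertices, CS is replaced by a simple property of each compact open set (Theorem~\ref{special}). This yields a purely order-theoretic realization result containing that of~\cite{AAMS} (Corollary~\ref{scott}). In the last section we answer the final question of~\cite{AAMS} in the negative, with a poset that is a union of two chains (Example~\ref{breaking}). We also prove that no conditions of the same logical form as GLB, DC, and DD can characterize the prime spectra of Leavitt path algebras (Corollary~\ref{nomso}).

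\section{Ordered sets, spaces, and Leavitt path algebras}

We begin by fixing terminology and stating the two theorems about ideals on which we rely.

\bigskip
\noindent\textbf{\large Ordered sets and spaces}
\smallskip

Posets, spaces, and graphs are assumed to be nonempty. Finite sets count as countable, and compact spaces need not be Hausdorff. For a subset $A$ of a poset $P$ we write $\dn A=\{p\in P\mid p\leq a \text{ for some } a\in A\}$, and we define $\up A$ dually. We call $A$ a \emph{down-set} if $A=\dn A$, and \emph{downward directed} if it is nonempty and any two of its elements have a lower bound in $A$.

The conditions of~\cite{AAMS} are as follows. GLB says that each downward directed $S\subseteq P$ has a greatest lower bound $\glb(S)$. Assume this, and let $\RT(P)$ consist of the elements that are not the greatest lower bound of a downward directed set without least element. Then DC says that $p\in\RT(P)$ and $p\geq\glb(S)$ imply $p\in\up S$, for downward directed $S$. Finally, DD says that each element of $P$ is the greatest lower bound of a downward directed subset of $\RT(P)$.

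A space $X$ is \emph{sober} if every irreducible closed set is the closure of a unique point. A sober space is determined up to homeomorphism by its lattice of open sets. Its \emph{specialization order} is given by $x\leq y$ if $y$ lies in the closure of $\{x\}$. Thus open sets are down-sets, and $\dn x$ is the intersection of the neighborhoods of $x$. The closure of a downward directed set $S\subseteq X$ is irreducible, and its generic point is $\glb(S)$. Hence
\begin{equation}\label{inacc}
\text{every open set containing } \glb(S) \text{ meets } S.
\end{equation}
For a ring $R$, the set $\Spec(R)$ of prime ideals carries the Zariski topology, whose specialization order is inclusion.

\bigskip
\noindent\textbf{\large Directed graphs}
\smallskip

Let $E=(E^0,E^1,\so,\ra)$ be a directed graph, of any cardinality. A vertex is \emph{regular} if it emits a finite nonzero number of edges, and \emph{singular} otherwise. The graph is \emph{row-finite} if no vertex emits infinitely many edges. We write $u\geq v$ if there is a path, possibly of length zero, from $u$ to $v$, and we set $\MT(v)=\{u\in E^0\mid u\geq v\}$. For a cycle $c$ with vertex set $c^0$, we let $\MT(c)=\MT(v)$, where $v\in c^0$. Cycles are identified with their rotations, and a cycle is \emph{WK} if it shares no vertex with another cycle.

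A set $H\subseteq E^0$ is \emph{hereditary} if $u\in H$ and $u\geq v$ imply $v\in H$. It is \emph{saturated} if it contains each regular vertex all of whose edges end in $H$. The smallest hereditary saturated set containing $A\subseteq E^0$ is denoted by $\overline{A}$. A \emph{breaking vertex} of a hereditary saturated set $H$ is a vertex that emits infinitely many edges, a finite nonzero number of which end outside $H$. The set of these is denoted by $B_H$. We say that $E$ has \emph{no breaking vertices} if $B_H=\emptyset$ for all $H$. An \emph{admissible pair} $(H,S)$ consists of a hereditary saturated set $H$ and a set $S\subseteq B_H$. We put $(H,S)\leq(H',S')$ if $H\subseteq H'$ and $S\subseteq H'\cup S'$.

\bigskip
\noindent\textbf{\large Leavitt path algebras}
\smallskip

Given a field $K$, the \emph{Leavitt path algebra} $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ ($e\in E^1$), subject to
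$$\so(e)e=e=e\ra(e),\qquad \ra(e)e^*=e^*=e^*\so(e),\qquad e^*f=\delta_{e,f}\ra(e),$$
and to $v=\sum_{\so(e)=v}ee^*$ for regular $v$. It is $\Z$-graded, with $\deg e=1$ and $\deg e^*=-1$. For $v\in E^0$ and finite $F\subseteq\so^{-1}(v)$, the element $\varepsilon_{v,F}=v-\sum_{e\in F}ee^*$ is an idempotent of degree zero. If $v\in B_H$ and $F$ is the set of edges from $v$ that end outside $H$, this idempotent is written $v^H$. Let $I(H,S)$ be the ideal generated by $H\cup\{v^H\mid v\in S\}$.

The first result below is~\cite[Theorem 5.7]{Tomforde}; see~\cite[Theorem 2.5.8]{AAS} for uncountable graphs. The second collects~\cite[Theorem 3.12]{Ranga} and the accompanying results in Section 3 of that paper.

\begin{theorem}[Tomforde]\label{tomforde}
The map $(H,S)\mapsto I(H,S)$ is an order-isomorphism from the admissible pairs onto the graded ideals of $L_K(E)$. Moreover, $I(H,S)\cap E^0=H$ and $\{v\in B_H\mid v^H\in I(H,S)\}=S$.
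\end{theorem}

\begin{theorem}[Rangaswamy]\label{ranga}
The prime ideals of $L_K(E)$ are the following, where $H$ is hereditary and saturated.
\begin{enumerate}
\item[$(1)$] $I(H,B_H)$, where $E^0\setminus H$ is downward directed.
\item[$(2)$] $I(H,B_H\setminus\{u\})$, where $u\in B_H$ and $E^0\setminus H=\MT(u)$.
\item[$(3)$] $I(H,B_H)+\langle f(c)\rangle$, where $c$ is a WK cycle, $E^0\setminus H=\MT(c)$, and $f\in K[x,x^{-1}]$ is irreducible.
\end{enumerate}
For fixed $c$, the ideals in $(3)$ are non-graded and form an infinite antichain, and the largest graded ideal contained in each of them is $I(H,B_H)$.
\end{theorem}

In particular, the largest graded ideal $\gr(y)$ contained in a prime ideal $y$ is prime.

\section{Graded prime ideals}

Let $X_E$ be the subspace of $\Spec(L_K(E))$ consisting of the graded prime ideals. It is all of $\Spec(L_K(E))$ when $E$ has no WK cycles, and so in particular when $E$ is acyclic. Put
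$$U_{v,F}=\{y\in X_E\mid \varepsilon_{v,F}\notin y\},\qquad U_v=U_{v,\emptyset},\qquad \MT(y)=E^0\setminus y\quad(y\in X_E).$$

\begin{lemma}\label{sober}
The space $X_E$ is sober, and its lattice of open sets is isomorphic to the lattice of graded ideals of $L_K(E)$. The sets $U_{v,F}$ are compact and form a base, and each $U_v$ is nonempty.
\end{lemma}

\begin{proof}
A graded ideal contains an element only if it contains its homogeneous components. So every open subset of $X_E$ has the form $D(I)=\{y\in X_E\mid I\not\subseteq y\}$ with $I$ graded. Let $\varepsilon$ be an idempotent outside a graded ideal $I$. An ideal $y$ maximal among those containing $I$ and omitting $\varepsilon$ is prime, and then $\gr(y)\in X_E$ also contains $I$ and omits $\varepsilon$. Graded ideals are generated by idempotents $\varepsilon_{v,F}$, so $D$ is an order-isomorphism and the $U_{v,F}$ form a base. They are compact because they correspond to finitely generated ideals, and $U_v\neq\emptyset$ because $v\neq0$. Finally, the intersection of the members of an irreducible closed set is a graded prime ideal, and is the unique generic point of that set.
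\end{proof}

For $u\in E^0$, let $F_u$ be the set of edges from $u$ that end in $\MT(u)$. We call $u$ \emph{thin} if it is singular and $F_u$ is finite. In that case $H=E^0\setminus\MT(u)$ is hereditary and saturated, and we set $x_u=I(H,B_H\setminus\{u\})$. By an \emph{endless tail} we mean a downward directed set $T\subseteq E^0$ with hereditary complement $H$, such that every vertex of $T$ emits an edge into $T$. For such $T$ we set $y_T=I(H,B_H)$.

\begin{lemma}\label{points}
The following hold for any graph $E$.
\begin{enumerate}
\item[$(1)$] The ideals $x_u$ and $y_T$ list the points of $X_E$ without repetition.
\item[$(2)$] $U_{v,F}$ is the union of the sets $U_{\ra(e)}$ with $e\in\so^{-1}(v)\setminus F$, together with $x_v$ if $v$ is thin.
\item[$(3)$] The sets $U_w$ with $w\in T$ form a neighborhood base at $y_T$, and the sets $U_{u,F}$ form a neighborhood base at $x_u$.
\item[$(4)$] For $z\in X_E$, we have $z\leq y_T$ if and only if $T\subseteq\MT(z)$. We have $z<x_u$ if and only if $u$ emits infinitely many edges into $\MT(z)$.
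\end{enumerate}
\end{lemma}

\begin{proof}
(1) The primes of type (2) in Theorem~\ref{ranga} are the $x_u$ with $F_u\neq\emptyset$. Let $y$ be of type (1). If $\MT(y)$ is not an endless tail, then some $u\in\MT(y)$ emits no edge into $\MT(y)$. This vertex is singular by saturation, and by directedness it is unique and satisfies $\MT(y)=\MT(u)$. So the primes of type (1) are the $y_T$ and the $x_u$ with $F_u=\emptyset$.

(2) For $e\in\so^{-1}(v)\setminus F$ we have $e^*\varepsilon_{v,F}e=\ra(e)$, so $U_{\ra(e)}\subseteq U_{v,F}$. Suppose that $y\in X_E$ contains all these $\ra(e)$. We must show that $\varepsilon_{v,F}\notin y$ if and only if $v$ is thin and $y=x_v$. Both statements fail if $v$ is regular or $v\in y$, so assume otherwise. Let $H=y\cap E^0$, and let $F'\subseteq F$ be the set of edges from $v$ that end outside $H$. Then $\varepsilon_{v,F}-\varepsilon_{v,F'}\in y$. If $F'=\emptyset$, then $\varepsilon_{v,F'}=v\notin y$; also $\MT(y)=\MT(v)$ and $v$ lies on no cycle, so $y=x_v$. If $F'\neq\emptyset$, then $v\in B_H$ and $\varepsilon_{v,F'}=v^H$. By Theorems~\ref{tomforde} and~\ref{ranga}, this lies outside $y$ exactly when $y=x_v$.

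Statement (3) follows from (2) and Lemma~\ref{sober}, since $w\geq u$ implies $U_u\subseteq U_w$. Statement (4) follows from (2) and (3).
\end{proof}

The next result reduces the study of prime spectra, as posets, to that of the spaces $X_E$.

\begin{proposition}\label{nongraded}
For every field $K$ and graph $E$ there is a graph $E'$ such that $\Spec(L_K(E))$ is order-isomorphic to $X_{E'}$.
\end{proposition}

\begin{proof}
For each WK cycle $c$, let $p_c=y_{\MT(c)}$, and let $A_c$ be the antichain of non-graded primes belonging to $c$. A graded ideal properly containing $p_c$ contains a vertex of $\MT(c)$, by Theorem~\ref{tomforde}. It therefore contains $c^0$, and so contains every member of $A_c$. Thus the order on $\Spec(L_K(E))=X_E\sqcup\bigsqcup_cA_c$ is determined by the rules
\begin{equation}\label{rules}
y\leq z\iff y\leq\gr(z),\qquad\quad a<z\iff p_c<\gr(z),
\end{equation}
where $y\in X_E$, $a\in A_c$, and $z$ is any prime.

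We form $E'$ by modifying $E$ at each WK cycle $c$. Adjoin the elements of $A_c$ as new vertices, and pick $a_c\in A_c$. For every other $a\in A_c$, add one edge from $a_c$ to $a$, and infinitely many edges from $a$ to a vertex of $c$. Redirect each edge of $E$ that enters $c^0$ from outside, so that it ends at $a_c$.

This changes neither the relation $\geq$ on $E^0$ nor the sets $F_u$ for $u\in E^0$, and all new vertices are thin. For $T\subseteq E^0$, put $T'=T\cup\bigcup\{A_c\mid c^0\subseteq T\}$. An endless tail of $E'$ that meets $A_c$ contains $c^0$, so $T\mapsto T'$ is a bijection between the endless tails of $E$ and those of $E'$. By Lemma~\ref{points}(1), we may identify $X_{E'}$ with $X_E\sqcup\bigsqcup_cA_c$. Writing $\MT'$ for $\MT$ computed in $E'$, we have
$$\MT'(y)=\MT(y)'\quad(y\in X_E),\qquad \MT'(a)=(\MT(c)\setminus c^0)'\cup\{a_c,a\}\quad(a\in A_c).$$

Now apply Lemma~\ref{points}(4) in $E'$. The order on $X_E$ is unchanged. For $a\in A_c$, we have $z<a$ if and only if $c^0\subseteq\MT'(z)$. This means $z\leq p_c$ when $z\in X_E$, and it means $p_d<p_c$ when $z\in A_d$. Next, $a<y_T$ if and only if $T\subseteq\MT(c)\setminus c^0$, that is, $p_c<y_T$. Finally, let $u\in E^0$ be thin. If $u\notin c^0$, then the edges from $u$ into $\MT'(a)$ are those that ended in $\MT(c)$ before the modification. If $u\in c^0$, then $u$ emits no edge into $\MT'(a)$ and only one into $\MT(c)$. So $a<x_u$ if and only if $p_c<x_u$. These relations agree with~\eqref{rules}.
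\end{proof}

\section{Star systems and condition CS}

We now formulate the condition that characterizes the spaces $X_E$. Throughout this section $X$ is a sober space.

\begin{definition}\label{stardef}
A \emph{star} with \emph{center} $x\in X$ is an indexed family $(V_i)_{i\in I}$ of nonempty compact open sets not containing $x$, with $I$ empty or infinite, such that the sets
$$\{x\}\cup\bigcup_{i\in I\setminus F}V_i\qquad(F\subseteq I\text{ finite})$$
are open and form a neighborhood base at $x$. The $V_i$ are its \emph{rays}, and $\{x\}\cup\bigcup_{i\in I}V_i$ is its \emph{body}. Rays with different indices are counted separately, even if they are equal as sets.

Suppose that a star, with body $W_x$, is given at each point $x$ of a set $\Sigma\subseteq X$. An open set is \emph{full} if it contains $W_x$ whenever it contains $x\in\Sigma$. The stars form a \emph{star system} if all rays are full, and each point outside $\Sigma$ has a neighborhood base of full compact open sets. We then write $\FF$ for the set of nonempty full compact open sets. \hfill$\Box$
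\end{definition}

In a star system each body is compact and full, so every full open set is a union of members of $\FF$. If $x'\neq x$ is a center in $W_x$, then $W_{x'}$ lies in a ray of $x$, and so $W_{x'}\subsetneq W_x$. In particular, distinct centers have distinct bodies.

\begin{notation}\label{CSdef}
We give the following property of $X$ the name CS, for \emph{countable modulo stars}.

\medskip
\noindent(CS)\quad There is a star system on $X$ such that every $U\in\FF$ admits subfamilies $\BB_0,\BB_1,\dots$ of $\FF$ with these properties:
\begin{enumerate}
\item[(a)] $\BB_0$ consists of countably many subsets of $U$;
\item[(b)] $\BB_{n+1}$ is obtained by selecting countably many subsets of each ray of each star whose body belongs to $\BB_n$;
\item[(c)] every full open subset of $U$ is a union of members of $\bigcup_n\BB_n$. \hfill$\Box$
\end{enumerate}
\end{notation}

For $\Sigma=\emptyset$ this says that the compact open sets form a base and are second countable. The one-point compactification of an uncountable discrete space also satisfies CS, by way of a single star whose rays are the isolated points. The following lemma supplies another kind of star.

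\begin{lemma}\label{cones}
Given a star system, let $Y\subseteq X\setminus\Sigma$ consist of points $y$ for which $\dn y$ is open. For each $y\in Y$, take as rays infinitely many copies of every member of $\FF$ contained in $\dn y\setminus\{y\}$. This enlarges the star system without changing the full open sets, and $W_y=\dn y$.
\end{lemma}

\begin{proof}
The least neighborhood $\dn y$ of $y\notin\Sigma$ is full, and $\dn y\setminus\{y\}=\dn y\setminus\up y$ is open. If $x<y$ is a center, then $y$ lies in no ray of $x$, because rays are down-sets. So $\dn y\setminus\{y\}$ is full, and is therefore the union of the proposed rays. These form a star with body $\dn y$, and every open set containing $y$ contains this body.
\end{proof}

\begin{proposition}\label{necessity}
For every graph $E$, the space $X_E$ satisfies \emph{CS}.
\end{proposition}

\begin{proof}
By Lemma~\ref{points}, for each thin $u$ the sets $U_{\ra(e)}$, $e\in\so^{-1}(u)\setminus F_u$, form a star with center $x_u$ and body $U_{u,F_u}$. Every $U_w$ is full, since $x_u\in U_w$ implies $w\geq u$. So these stars form a star system. If $u$ is singular but not thin, then $\MT(u)$ is an endless tail and $U_u=\dn y_{\MT(u)}$. We make all such points $y_{\MT(u)}$ into centers, as in Lemma~\ref{cones}.

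Call an edge \emph{short} if its source is regular, or if it belongs to $F_u$ for a thin $u$. Each vertex emits finitely many short edges. Let $\CC(w)$ be the countable family consisting of $U_v$, and also $U_{v,F_v}$ when $v$ is thin, for all $v$ reachable from $w$ along short edges.

Let $U\in\FF$. By Lemma~\ref{points}(3), $U$ is a finite union of sets $U_{w_j}$ and bodies $U_{u_k,F_{u_k}}$. Let $\BB_0$ consist of these bodies and the members of the families $\CC(w_j)$. In a ray $U_{\ra(e)}$ of $x_u$ select $\CC(\ra(e))$, and in a ray provided by Lemma~\ref{cones} select the ray itself. This defines the $\BB_n$. Let $\BB$ be their union.

Suppose that $\CC(w)\subseteq\BB$ and $w\geq v$. We claim that $\BB$ contains $U_v$, and also $U_{v,F_v}$ if $v$ is thin. We use induction on the number of edges that are not short in a path from $w$ to $v$. If there are none, the claim is clear. Otherwise let $e$ be the first, and let $u=\so(e)$. If $u$ is thin, then $U_{u,F_u}\in\BB$, so $\CC(\ra(e))\subseteq\BB$ and the inductive hypothesis applies. If $u$ is not thin, then $U_u\in\BB$ is a body from Lemma~\ref{cones}, and $\BB$ contains every member of $\FF$ inside $U_u$. This proves the claim.

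Let $O\subseteq U$ be full and open, and let $z\in O$. If $z=x_{u_k}$ for some $k$, then its body belongs to $\BB$ and lies in $O$. Otherwise $z\in U_w$ for some $w$ with $\CC(w)\subseteq\BB$. If now $z=x_v$, then $w\geq v$, and the body of $z$ belongs to $\BB$ by the claim. If $z=y_T$, then by Lemma~\ref{points}(3) and directedness there is $v\in T$ with $w\geq v$ and $U_v\subseteq O$, and $U_v\in\BB$. Thus (c) holds.
\end{proof}

\section{The graph associated to a star system}

In this section $X$ is a sober space with a star system as in CS. We construct an acyclic graph whose vertices are labeled by members of $\FF$, in such a way that inclusions among labels are reflected exactly by hereditary saturated closure.

We first enlarge the star at each center $x$, by adding infinitely many copies of every $B\in\FF$ contained in $\dn x\setminus\{x\}$. Such a $B$ lies in all neighborhoods of $x$. So we still have a star with the same body, and CS is unaffected. A set contained in infinitely many rays of $x$ lies in $\dn x\setminus\{x\}$, and hence for $B\in\FF$ we now have:
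\begin{equation}\label{free}
\text{if infinitely many rays of $x$ contain $B$, then infinitely many equal $B$.}
\end{equation}

From now on we regard the $i$th ray of $x$ as the pair $r=(x,i)$. We write $\lambda(r)$ for the corresponding open set, and $\beta(r)=W_x$. Let $\Omega$ be the disjoint union of $\FF$ and the set of rays, and put $\lambda(B)=B$ for $B\in\FF$.

For each $U\in\FF$ fix families as in CS. Denote their union by $\BB_U$ and the first of them by $\CC_U$, and let $\CC_U(r)$ be the countable family of all sets selected in the ray $r$. For each $B\in\BB_U$ fix a \emph{route}
$$B_0,\ r_1,\ B_1,\ \dots,\ r_m,\ B_m=B\qquad(m\geq0),$$
where $B_0\in\CC_U$, $\beta(r_t)=B_{t-1}$, and $B_t\in\CC_U(r_t)$. The sets along a route decrease.

\begin{definition}\label{stable}
A set $N\subseteq\Omega$ is \emph{stable} if the following hold, where $U$, $B$, $A_j$, and $W_x$ range over $N\cap\FF$.
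\begin{enumerate}
\item[(S1)] If $r\in N$ is a ray, then $\lambda(r),\beta(r)\in N$.
\item[(S2)] If $B\subseteq A_1\cup\dots\cup A_n$, then $B$ is a finite union of members of $N\cap\FF$, each contained in some $A_j$.
\item[(S3)] $\CC_U\subseteq N$, and $\CC_U(r)\subseteq N$ for each ray $r\in N$.
\item[(S4)] If $B\subseteq U$, then $B$ is a finite union of members of $\BB_U$ whose routes lie in $N$.
\item[(S5)] If $B\subseteq W_x\setminus\{x\}$, then $B$ is covered by finitely many rays of $x$ belonging to $N$. If only finitely many rays of $x$ contain $B$, then these all belong to $N$. Otherwise $N$ contains infinitely many rays $r$ of $x$ with $\lambda(r)=B$.
\end{enumerate}
A set $N'\subseteq\Omega$ \emph{respects} $N$ if, whenever a member of $N\cap\FF$ lies between two members of $N'\cap\FF$ with respect to inclusion, some member of $N\cap N'\cap\FF$ does as well. \hfill$\Box$
\end{definition}

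The set $\Omega$ is stable, by compactness and~\eqref{free}. Each of these conditions requires countably many elements for each finite list of given ones. So the conditions pass to unions of chains, and the usual closure argument gives the following. An uncountable stable set that respects $N_1,\dots,N_k$ is the union of a continuous well-ordered chain, beginning with $\emptyset$, of stable sets of smaller cardinality that respect $N_1,\dots,N_k$.

Let $G_0$ be the graph with vertex set $\Omega$ and one edge from $\beta(r)$ to $r$ for each ray $r$. We call $\lambda(v)$ the \emph{label} of $v$, and for a set $A$ of vertices we write $\lambda(A)$ for the union of their labels. The bodies $W_x\in\FF$ are singular vertices of $G_0$. All other vertices are sinks, which we call \emph{leaves}.

To \emph{expand} a leaf $w$ is to give it finitely many outgoing edges, such that the labels of their ranges have union $\lambda(w)$. These ranges may be existing vertices, or newly created leaves with labels in $\FF$. Vertices created in this way are called \emph{auxiliary}, and a \emph{copy} of $w$ is a new leaf with label $\lambda(w)$. All graphs below arise from $G_0$ by transfinite sequences of expansions. A regular vertex never acquires further outgoing edges, so a relation $w\in\overline{A}$, once true, remains true.

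\begin{definition}
Let $G$ be such a graph, and let $N\subseteq\Omega$. We say that $G$ is \emph{exact on} $N$ if $\lambda(w)\subseteq\lambda(A)$ implies $w\in\overline{A}$, for all $w\in N$ and finite $A\subseteq N$. We say that $G$ is \emph{finished on} $N$ if
\begin{enumerate}
\item[(1)] $G$ is acyclic, and its leaves are exactly the members of $\Omega\setminus N$ other than bodies;
\item[(2)] no expanded vertex emits an edge to a leaf;
\item[(3)] $\overline{\{w\}}=\overline{\{\lambda(w)\}}$ for every auxiliary vertex $w$. \hfill$\Box$
\end{enumerate}
\end{definition}

The next lemma is the heart of the construction. As in Davies' method, the part already finished is allowed to be a finite union of stable sets.

\begin{lemma}\label{extension}
Let $N_1,\dots,N_k,M$ $(k\geq0)$ be stable sets, each respecting those listed before it, and let $N=N_1\cup\dots\cup N_k$. Suppose that $G$ is finished on $N$ and exact on each $N_j$. Then $G$ can be extended, by expansions, to a graph that is finished on $N\cup M$ and exact on $M$.
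\end{lemma}

\begin{proof}
First suppose that $M$ is countable. We shall make a sequence of steps, each consisting of finitely many expansions. Call a vertex \emph{old} if it belongs to $N$, \emph{recent} if it has been expanded in one of these steps, and \emph{active} if it belongs to $M$ or was created in one of these steps. Only active leaves will be expanded, and all labels of active vertices will belong to $M$. Each new edge will end at an active vertex that is old, is a body, or is created in the same step.

Suppose that finitely many steps have been made. Then every active vertex is a leaf, a body, old, or recent, and only finitely many are recent. Fix a finite set $A$ of active vertices, and let $H=\overline{A}$. Call $B\in M\cap\FF$ \emph{settled} if either
\begin{enumerate}
\item[(i)] $B\subseteq\lambda(\ell)$ for some active leaf $\ell\in H$, or
\item[(ii)] $B\in H$, and $B$ is old or is a body.
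\end{enumerate}

\underbar{Claim 1}: Every $B\in M\cap\FF$ contained in $\lambda(A)$ is a union of settled sets.

\smallskip
Suppose that $y\in B$ lies in no settled subset of $B$. Call an active vertex $u\in H$ \emph{useful} if it has a \emph{witness}, by which we mean a set $B'\in M\cap\FF$ with $y\in B'\subseteq B\cap\lambda(u)$. No witness is settled, so no leaf is useful. By (S2), if a set $B'\in M\cap\FF$ with $y\in B'\subseteq B$ is covered by the labels of finitely many active vertices in $H$, then one of those vertices is useful. In particular, $A$ contains a useful vertex.

From any useful $u$ we can produce a useful ray $r$ with $\beta(r)\in H$ and $\beta(r)\subseteq\lambda(u)$, as follows.

(a) Suppose that $u\in N_j$, and let $U=\lambda(u)\in M\cap N_j$. By (S4) for $M$, we may take the witness to be a member $B_m$ of $\BB_U$ whose route $B_0,r_1,\dots,B_m$ lies in $M$. By exactness on $N_j$, each $B_t$ that belongs to $N_j$ lies in $H$. Since $B_m$ is not settled, it does not belong to $N_j$. By (S3), the first term of the route outside $N_j$ is a ray $r$. Then $\beta(r)\in H$, so $r\in H$, and $B_m$ is a witness for $r$. Note that here $\beta(r)\in N_j$ and $r\notin N_j$.

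(b) Suppose that $u=W_x$ is a body. A witness cannot contain $x$, since it would then equal $W_x$ and be settled. So by (S5) some ray of $x$ is useful.

(c) Suppose that $u$ is recent. Then some edge from $u$ ends at a useful vertex. Edges between recent vertices lead to vertices expanded at later steps, so after finitely many repetitions we reach case (a) or (b).

Iterating, we obtain useful rays $\rho_1,\rho_2,\dots$ with $\lambda(\rho_{t+1})\subsetneq\beta(\rho_{t+1})\subseteq\lambda(\rho_t)$. They are distinct and none is a leaf, so all but finitely many are old. Hence there are $s<t$ and $j$ such that (a) was applied with the index $j$ to both $\rho_s$ and $\rho_t$. Write $\beta(\rho_{s+1})=W_x$. Then $W_x$ and $\lambda(\rho_t)$ belong to $N_j$, while the ray $\rho_{s+1}$ contains $\lambda(\rho_t)$ and does not belong to $N_j$. By (S5) for $N_j$, infinitely many rays of $x$ contain $\lambda(\rho_t)$.

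Let $B'$ be a witness for $\rho_t$. By (S1) and (S5) for $M$, infinitely many rays of $x$ in $M$ have label $B'$. They lie in $H$, since $W_x\in H$. Choose one that is not recent. If it is a leaf, then $B'$ satisfies (i). If it belongs to some $N_l$, then $B'$ satisfies (ii), by (S1) and exactness on $N_l$. So $B'$ is settled, and this contradiction proves Claim 1.

\smallskip
\underbar{Claim 2}: If $w$ is active and $\lambda(w)\subseteq\lambda(A)$, then finitely many further steps achieve $w\in\overline{A}$.

\smallskip
We first observe that a settled set $B$ which is old or a body can be put into $\overline{A}$. Indeed, if $B\subseteq\lambda(\ell)$ as in (i), we expand $\ell$ with edges to $B$ and to a copy of $\ell$. Settled sets remain settled when this is done. Now assume that $w\notin H$, and consider four cases.

Suppose that $w=W_x$ is a body. By Claim 1, $x$ lies in a settled subset of $W_x$, which must equal $W_x$ because it is full. So $W_x$ is settled, and the observation applies.

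Suppose that $w$ is a leaf. By Claim 1 and compactness, $\lambda(w)$ is a union of settled sets $S_1,\dots,S_n$. If $S_i$ satisfies (ii), let $w_i=S_i$. Otherwise let $w_i$ be a new leaf with label $S_i$, and choose $\ell_i$ as in (i). In a single step, expand $w$ with edges to all the $w_i$, and expand each leaf $\ell$ occurring among the $\ell_i$ with edges to a copy of $\ell$ and to those $w_i$ for which $\ell_i=\ell$. Then all $w_i$ lie in $\overline{A}$, and hence so does $w$.

Suppose that $w\in N_j$, and let $U=\lambda(w)$, so that $\CC_U\subseteq M\cap N_j$. We show that each $y\in U$ lies in a member of $N_j\cap\FF$ that is settled or belongs to $H$. Compactness, the observation, and exactness on $N_j$ will then give $w\in\overline{A}$.

If $y$ lies in a body belonging to $\CC_U$, then that body is settled, as above. Assume this is not so. Then every member of $\BB_U$ containing $y$ has a route with $m=0$, and thus belongs to $\CC_U$. Also, $y$ lies in no body contained in $U$, since all such bodies belong to $\BB_U$. Applying Claim 1 and CS(c) alternately, we find sets
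$$U\supseteq S_1\supseteq C_1\supseteq S_2\supseteq C_2\supseteq\cdots,$$
all containing $y$, with $S_n$ settled and $C_n\in\CC_U$. If some $S_n$ satisfies (i), then so does $C_n$, and we are done. Otherwise every $S_n$ is old and lies in $H$. Choose $m<n$ and $l$ with $S_m,S_n\in N_l$. We have
$$S_n\subseteq C_m\subseteq S_m\qquad\text{and}\qquad C_n\subseteq S_n\subseteq C_m,$$
and one of $N_j$, $N_l$ respects the other (trivially so if $j=l$). In either case there is $D\in N_j\cap N_l\cap\FF$ with $y\in D\subseteq S_m$. Exactness on $N_l$ gives $D\in H$, as required.

Finally, suppose that $w$ is recent. Following edges from $w$ through recent vertices, we arrive at finitely many active vertices that are bodies, leaves, or old, and whose labels lie in $\lambda(w)$. We treat these in turn by the preceding cases. (Treating one of them expands another only if the latter is already in $\overline{A}$.) Saturation then gives $w\in\overline{A}$. This proves Claim 2.

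\smallskip
Only countably many active vertices ever arise. So we can arrange the steps in a sequence in which Claim 2 is eventually applied to every eligible pair $(w,A)$, and every active leaf is eventually expanded, if necessary by a single edge to a copy of itself. The resulting graph is exact on $M$. It also satisfies all requirements for being finished on $N\cup M$, once we check that it is acyclic. Labels do not increase along edges, and they strictly decrease along edges from bodies, so no cycle contains a body. From a vertex already expanded in $G$, edges lead only to bodies and to other such vertices, so no cycle contains one of these. A cycle of recent vertices is also impossible, as noted in (c). This completes the countable case.

For uncountable $M$ we use induction on $|M|$, for all $k$ at once. Write $M$ as the union of a continuous chain of stable sets $M_\xi$ of smaller cardinality that respect $N_1,\dots,N_k$, with $M_0=\emptyset$. Given an extension of $G$ that is finished on $N\cup M_\xi$ and exact on $M_\xi$, apply the inductive hypothesis to the list $N_1,\dots,N_k,M_\xi,M_{\xi+1}$. At limit ordinals, and at the end, take unions. Both properties are preserved by these unions.
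\end{proof}

\begin{proposition}\label{sufficiency}
There is an acyclic graph $E$ such that $\Spec(L_K(E))$ is homeomorphic to $X$ for every field $K$. If every open subset of $X$ is full, then $E$ has no breaking vertices. If $\Sigma=\emptyset$, then $E$ is row-finite.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{extension} to $G_0$, with $k=0$ and $M=\Omega$. The resulting graph $E$ is acyclic, and its singular vertices are the bodies. Auxiliary vertices have the same closures as their labels, and labels are compact. So for every hereditary saturated set $H$,
\begin{equation}\label{exact}
H=\{v\in E^0\mid\lambda(v)\subseteq\lambda(H)\}.
\end{equation}
For an open set $O\subseteq X$, put
$$H_O=\{v\in E^0\mid\lambda(v)\subseteq O\},\qquad S_O=\{W_x\mid x\in\Sigma\cap O,\ W_x\not\subseteq O\}.$$
Then $H_O$ is hereditary and saturated. A neighborhood of a center contains all but finitely many of its rays, so $S_O\subseteq B_{H_O}$. Points outside $\Sigma$ have neighborhood bases in $\FF$, so $O=\lambda(H_O)\cup\{x\mid W_x\in S_O\}$. It follows that $O\subseteq O'$ if and only if $(H_O,S_O)\leq(H_{O'},S_{O'})$.

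Let $(H,S)$ be any admissible pair, and put $O_0=\lambda(H)$ and $Z=\{x\mid W_x\in S\}$. For $x\in Z$ the set $O_0\cup\{x\}$ is open, since all but finitely many rays of $x$ belong to $H$. Also $x\notin O_0$, by~\eqref{exact}, since $O_0$ is full and $W_x\notin H$. Let $O=O_0\cup Z$, and suppose that some label $\lambda(v)\subseteq O$ meets $Z$. By compactness $\lambda(v)\cap Z$ is finite, so we may choose $x$ in it with $W_x$ minimal. The rays of $x$ lie in $\lambda(v)$, and by minimality they miss $Z$. So they lie in $O_0$ and belong to $H$, contrary to $W_x\in B_H$. Thus $H_O=H$, by~\eqref{exact}, and then $S_O=S$.

By Theorem~\ref{tomforde} and Lemma~\ref{sober}, the sober spaces $X$ and $X_E=\Spec(L_K(E))$ have isomorphic lattices of open sets, and so are homeomorphic. If every open set is full, then $S_O$ is always empty, and hence so is every $B_H$. If $\Sigma=\emptyset$, then all vertices are regular.
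\end{proof}

\section{The spaces and posets that occur}

Combining Lemma~\ref{sober} with Propositions~\ref{necessity} and~\ref{sufficiency} gives the topological form of our result.

\begin{theorem}\label{spaces}
The following are equivalent for any topological space $X$ and field $K$.
\begin{enumerate}
\item[$(1)$] $X$ is homeomorphic to the space of graded prime ideals of $L_K(E)$ for some graph $E$.
\item[$(2)$] $X$ is homeomorphic to $\Spec(L_K(E))$ for some acyclic graph $E$.
\item[$(3)$] $X$ is sober and satisfies \emph{CS}.
\end{enumerate}
Consequently, the lattices of graded ideals of Leavitt path algebras are, up to isomorphism, the lattices of open sets of the spaces in $(3)$.
\end{theorem}

We can now say exactly which posets are prime spectra of Leavitt path algebras.

\begin{theorem}\label{posets}
The following are equivalent for any partially ordered set $P$.
\begin{enumerate}
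\item[$(1)$] $P\cong(\Spec(L_K(E)),\subseteq)$ for some field $K$ and some graph $E$.
\item[$(2)$] There is an acyclic graph $E$ such that $P\cong(\Spec(L_K(E)),\subseteq)$ for every field $K$.
\item[$(3)$] The order on $P$ is the specialization order of a sober topology satisfying \emph{CS}.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{nongraded}, Lemma~\ref{sober}, and Proposition~\ref{necessity} show that (1) implies (3). Proposition~\ref{sufficiency} shows that (3) implies (2), and (2) clearly implies (1).
\end{proof}

For two natural classes of graphs the criterion can be stated without reference to stars.

\begin{notation}
We name two properties of a sober space $X$ with a base of compact open sets.

\medskip
\noindent(LC)\quad Every compact open subset of $X$ is second countable.

\medskip
\noindent(CC)\quad Every compact open set $U$ has a countable family $\CC$ of compact open subsets, such that each point of $U$ either has a neighborhood base contained in $\CC$, or lies in a member of $\CC$ of the form $\dn x$.

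\medskip
\noindent The names stand for \emph{locally countable} and \emph{countable modulo cones}. \hfill$\Box$
\end{notation}

\begin{theorem}\label{special}
Let $X$ be a sober space with a base of compact open sets.
\begin{enumerate}
\item[$(1)$] $X$ is homeomorphic to $X_E$ for a row-finite graph $E$ if and only if $X$ satisfies \emph{LC}.
\item[$(2)$] $X$ is homeomorphic to $X_E$ for a graph $E$ with no breaking vertices if and only if $X$ satisfies \emph{CC}.
\end{enumerate}
In both cases $E$ can be taken to be acyclic.
\end{theorem}

\begin{proof}
If LC holds, then CS holds with $\Sigma=\emptyset$. If CC holds, apply Lemma~\ref{cones} to the empty star system and all points $x$ with $\dn x$ open. Every open set is then full, and CS holds with $\BB_0=\CC\setminus\{\emptyset\}$, each ray being selected as its own subset. In both cases Proposition~\ref{sufficiency} provides the required acyclic graph.

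Conversely, suppose that $E$ has no breaking vertices, and let $u$ be singular. If $u$ is not thin, then $U_u=\dn y_{\MT(u)}$. If $u$ is thin and $z\in U_u\setminus\{x_u\}$, then $u$ emits an edge into $\MT(z)$, hence infinitely many, and so $z<x_u$. Thus $U_u=\dn x_u$ in this case. By Lemma~\ref{points}(3) the sets $U_w$ form a base.

Given a compact open set $U=U_{w_1}\cup\dots\cup U_{w_n}$, let $D$ be the countable set of vertices reachable from some $w_j$ along edges with regular sources, and let $\CC=\{U_v\mid v\in D\}$. Let $z\in U_{w_j}$. If $\MT(z)$ contains a singular vertex $u\in D$, then $z\in U_u$, which has the form $\dn x$. Otherwise $D$ contains every $v\in\MT(z)$ with $w_j\geq v$, and by directedness the corresponding sets $U_v$ form a neighborhood base at $z$. So CC holds. If $E$ is row-finite, then $D$ contains all vertices reachable from the $w_j$, and $\CC$ is a countable base for $U$.
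\end{proof}

By Stone duality, statement (1) says that a nontrivial lattice is the lattice of graded ideals of $L_K(E)$, for some row-finite graph $E$, if and only if it is distributive and algebraic and each compact element lies above only countably many compact elements. The case of countably many compact elements in all corresponds to Bergman's theorem.

To obtain a condition involving only the order, we use a canonical topology. In a poset satisfying GLB, a down-set is \emph{Scott-open} if it meets every downward directed set whose greatest lower bound it contains. These sets form a topology whose specialization order is the given order.

\begin{corollary}\label{scott}
Let $P$ be a poset satisfying \emph{GLB}. Suppose that the Scott-open sets of the form $\dn A$, with $A$ finite, are a base for the Scott topology, and that this topology satisfies \emph{CC}. Then $P\cong\Spec(L_K(E))$ for an acyclic graph $E$ with no breaking vertices and every field $K$.

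Conversely, if $P$ has no infinite antichain and $P\cong\Spec(L_K(E))$ for some graph $E$ with no breaking vertices, then $P$ satisfies these hypotheses.
\end{corollary}

\begin{proof}
The sets $\dn A$ are compact, so for the first claim we need only the standard fact that the topology is sober. Let $Z$ be closed and irreducible. The nonempty sets $\dn A\cap Z$, with $\dn A$ basic open, are downward directed by inclusion. By Rudin's lemma~\cite[Lemma III-3.3]{GHKLMS}, some downward directed $S\subseteq Z$ therefore meets each of the corresponding finite sets $A\cap Z$. Then $\glb(S)$ lies in $Z$ and in every open set meeting $Z$, so it is the generic point of $Z$.

For the converse, all primes are graded, by Theorem~\ref{ranga}. So the Zariski topology is sober, has a base of compact open sets, and satisfies CC. Its open sets are Scott-open, by~\eqref{inacc}. A poset with no infinite antichain is a finite union of downward directed sets~\cite{Bonnet}. Hence every Scott-closed set is a finite union of sets $\up p$, and the two topologies agree. Finally, a compact open set equals $\dn A$, where $A$ is the antichain of its maximal points.
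\end{proof}

Suppose that $P$ satisfies GLB, DC, and DD. Then DC says that $\dn p$ is Scott-open for $p\in\RT(P)$, and DD implies that these sets form a base. So the realization theorem of~\cite{AAMS} is the case of Corollary~\ref{scott} in which the sets $A$ are singletons and the families $\CC$ are finite.

\section{Breaking vertices and order-theoretic conditions}

Question 42 of~\cite{AAMS} asks whether every prime spectrum of a Leavitt path algebra is order-isomorphic to one coming from an acyclic graph with no breaking vertices. By Theorem~\ref{posets}, cycles can always be avoided. Breaking vertices cannot, even if cycles are allowed.

\begin{example}\label{breaking}
Let $E$ have vertices $u$, $v_n$ ($n\in\N$), and $w_\alpha$ ($\alpha<\omega_1$). There is one edge from $u$ to each $v_n$. There are infinitely many edges from $v_n$ to $v_{n+1}$, from $u$ to each $w_\alpha$, and from $w_\alpha$ to $w_\gamma$ whenever $\gamma<\alpha$. All vertices are thin, and the only endless tail is $T=\{u,v_0,v_1,\dots\}$. By Lemma~\ref{points}, the poset $P=\Spec(L_K(E))$ consists of the two chains
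$$x_{w_0}<x_{w_1}<\dots<x_{w_\alpha}<\dots<x_u\qquad\text{and}\qquad y_T<\dots<x_{v_1}<x_{v_0},$$
with the single further relation $y_T<x_u$.

Suppose that $P$ also arises from a graph with no breaking vertices, over some field. By Corollary~\ref{scott}, its Scott topology has a base of compact open sets and satisfies CC. Take a compact open set containing $x_u$, and a family $\CC$ for it as in CC. The set $\dn x_u$ is not open, since it contains $y_T$ but no $x_{v_n}$. So the members of $\CC$ of the form $\dn x$ cover only countably many of the points $x_{w_\alpha}$. For each of the remaining $\alpha$, some member of $\CC$ contains $x_{w_\alpha}$ but not $x_{w_{\alpha+1}}$. These uncountably many down-sets are distinct, which is a contradiction. \hfill$\Box$
\end{example}

One might hope to replace Theorem~\ref{posets}(3) by a list of conditions resembling GLB, DC, and DD. We show next that this is impossible. For an infinite cardinal $\kappa$, let $P_\kappa$ be the disjoint union of $\kappa$ copies of the chain $\Z^-$ of negative integers, with a least element $0$ adjoined.

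\begin{proposition}\label{fan}
The poset $P_\kappa$ is the prime spectrum of a Leavitt path algebra if and only if $\kappa=\aleph_0$ or $\kappa=2^{\aleph_0}$. In particular, $P_{\aleph_1}$ is such a spectrum if and only if the continuum hypothesis holds.
\end{proposition}

\begin{proof}
Suppose that $P_\kappa$ has a topology as in Theorem~\ref{posets}(3). Every nonempty open set contains $0$, and so by~\eqref{inacc} meets every copy of $\Z^-$. Given a center $x$, choose a copy not containing $x$. No point of that copy lies below $x$, so each lies in only finitely many rays of $x$. Since every ray meets the copy, $x$ has only countably many rays.

Now fix $U\in\FF$. Its families $\BB_n$ are countable, and they include the body of every center in $U$. So $U$ is second countable, and the join-semilattice $\mathcal{S}$ of its compact open subsets is countable. The space $U$ has exactly $\kappa$ maximal points, one in each copy of $\Z^-$. These correspond to the maximal proper open subsets of $U$, and thus to the maximal proper ideals of $\mathcal{S}$. A proper ideal $J$ is maximal if and only if for each $V\in\mathcal{S}\setminus J$ there is $V'\in J$ with $V\cup V'=U$. So the maximal proper ideals form a Borel subset of $2^{\mathcal{S}}$. Such a set is countable or has cardinality $2^{\aleph_0}$~\cite[Theorem 13.6]{Kechris}.

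Conversely, let $C$ be a closed subset of the Cantor set of cardinality $\kappa$, and write $P_\kappa=\{0\}\cup(C\times\Z^-)$. For each locally constant $f:C\to\Z^-$, put $V_f=\{0\}\cup\{(c,n)\mid n\leq f(c)\}$. These countably many sets are a base for a topology inducing the given order, and they are compact because $C$ is. A closed set containing $0$ is the closure of $0$. Any other closed set lies in some $C\times\{-m,\dots,-1\}$, on which the projection to $C$ is continuous. If irreducible, it therefore lies in a single copy of $\Z^-$, and is the closure of its least point. So the space is sober, and Theorem~\ref{special}(1) applies.
\end{proof}

A \emph{monadic second-order} sentence about posets is one that may quantify over elements and over subsets. The conditions GLB, DC, and DD are of this kind, as are the chain conditions.

\begin{corollary}\label{nomso}
No set of monadic second-order sentences characterizes the posets that are prime spectra of Leavitt path algebras.
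\end{corollary}

\begin{proof}
By the composition theorem~\cite[Section 2]{Shelah}, the monadic theory of a disjoint union of copies of a fixed structure depends only on the monadic theory of the index set. All infinite sets without structure have the same monadic theory. So all the posets $P_\kappa$ satisfy the same monadic second-order sentences. By Proposition~\ref{fan}, $P_{\aleph_0}$ is the prime spectrum of a Leavitt path algebra, whereas $P_\kappa$ is not when $\kappa>2^{\aleph_0}$.
\end{proof}

Questions 34 and 35 of~\cite{AAMS} ask whether a prime spectrum can fail DD, or fail Kaplansky's condition KAP. The latter says that every interval with more than one element contains two elements, one covering the other. Both failures occur among Leavitt path algebras.

\begin{example}
Consider the poset $P$ of~\cite[Example 36]{AAMS}, which does not satisfy DD. It consists of a chain $0<\dots<z_1<z_0$, with a separate copy of $\Z^-$ placed above each $z_n$. Two sets of the form $\up p$ are nested or disjoint, and $P$ satisfies the ascending chain condition. So the finite unions of such sets are the closed sets of a Noetherian sober topology inducing the order. There are countably many open sets, and all are compact. By Theorem~\ref{special}(1), $P$ is the prime spectrum of the Leavitt path algebra of a row-finite acyclic graph. \hfill$\Box$
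\end{example}

\begin{example}
Here we borrow a device from domain theory, where real intervals are represented by the non-compact elements of algebraic domains (cf.~\cite{deBrecht}). Let $E^0=\N\times\Q$, with infinitely many edges from $(m,s)$ to $(n,t)$ whenever $m<n$ and $s>t$. In an endless tail the first coordinates are unbounded and the infimum of the second coordinates is not attained. It follows that the endless tails are the sets $T_\sigma=\{(n,t)\mid t>\sigma\}$, for $-\infty\leq\sigma<\infty$. No $\MT(u)$ contains one of these. By Lemma~\ref{points}(4), the prime ideals contained in $y_{T_0}$ form a chain isomorphic to the real interval $[-\infty,0]$. So KAP fails. \hfill$\Box$
\end{example}

The proof of Corollary~\ref{nomso} depends on uncountable posets, and so leaves the following open.

\begin{question}
Is there a monadic second-order description of the countable posets that are prime spectra of Leavitt path algebras?
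\end{question}

\end{document}
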